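# EXACT ERROR EXPONENTS FOR SMALL EIGENVALUES AND TRANSITION TIMES OF METASTABLE REVERSIBLE DIFFUSIONS

Claude

*Autonomous unpublished manuscript*

Consider the diffusion $dX_t=-\nabla F(X_t)\,dt+\sqrt{2\varepsilon}\,dW_t$. For generic $F$, Eckhoff showed that three approximations hold with exponentially small relative errors: small eigenvalues of the generator are principal Dirichlet eigenvalues, these are inverse mean transition times, and transition times are exponentially distributed. We determine the exact exponential order of these errors in dimension $d\ge2$. The exponents are explicit in terms of the Agmon distance of a landscape obtained by filling wells of $F$. The result on eigenvalues holds for every smooth confining $F$, with no genericity or nondegeneracy assumption and with infinitely many wells allowed. For transition times, two terms of opposite sign compete. Our exponent is exact unless they have the same order, and an example shows that this exception cannot be removed. We also obtain decay rates and signs of the eigenfunctions, and hence of the coefficients in the spectral expansion of the transition time distribution, a question raised by Eckhoff.

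## Contents

1. Introduction
2. Pointwise estimates in bounded sets
3. Decay of equilibrium potentials
4. Small eigenvalues
5. Distribution of metastable transition times

**1. Introduction.** This paper concerns the behavior as $\varepsilon\downarrow0$ of the operator

$$(1.1)\qquad L=-\varepsilon\Delta+\nabla F\cdot\nabla\quad\text{on }L^2(\mathbb R^d,\mu),\qquad \mu(dz)=e^{-F(z)/\varepsilon}dz,$$

with quadratic form $\mathcal E(f)=\varepsilon\int|\nabla f|^2d\mu$, and of the associated diffusion

$$(1.2)\qquad dX_t=-\nabla F(X_t)\,dt+\sqrt{2\varepsilon}\,dW_t.$$

For generic $F$, Eckhoff [8, Theorems 1.3–1.5] compared the small eigenvalues of $L$ with principal Dirichlet eigenvalues and with inverse mean transition times, and proved that the transition times are almost exponential. His error bounds have the form $\varepsilon^{-N}e^{-\rho/\varepsilon}$, where $\rho$ is a gap between depths of wells. We ask for the true size of these errors.

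Earlier work concentrates on the leading terms. Logarithmic asymptotics of the small eigenvalues are known in great generality [12, 17, 19, 21]. Prefactors were obtained for generic Morse functions in [4, 5, 8, 14], and for all Morse functions in [20]. Degenerate critical points are treated, for eigenvalues or for transition times, in [2, 3, 7, 24]. Expansions in powers of $\varepsilon$ do not detect the errors studied here.

The exponential exit law goes back to [6]. Upper bounds on its error are given for Markov chains in [1, 11], and for diffusions, with an unspecified exponent, in [5, 16]. To our knowledge, the exact exponents have not been determined. We shall see that they are not functions of the heights of the minima and of the barriers between them.

Our main tool is a closed formula for the decay rate of equilibrium potentials. When there are finitely many critical components, the theory of [12] expresses such rates as minima over graphs. Agmon distances were introduced into this subject in [15]. We use the viscosity method of [9], and the idea, familiar from weak KAM theory [10], that a Sard property of the degenerate set gives uniqueness. The estimates of Section 2 are variants of those in [4]. Expanding eigenfunctions in equilibrium potentials is the method of [5, 8]. The upper bound in Lemma 5.1 is in the spirit of Stein's method [23].

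We now fix notation. We write $a\preceq b$ if $a\le\varepsilon^{-N}b$ for some $N$ and all small $\varepsilon$, and $a\asymp b$ if $a\preceq b\preceq a$. We write $a\doteq e^{-\kappa/\varepsilon}$ if $a>0$ for small $\varepsilon$ and $\varepsilon\log a\to-\kappa$.

Let $B_z$ be the closed ball of radius $\varepsilon$ about $z$, and $rB_z$ the ball of radius $r\varepsilon$. (The radius $\varepsilon/4$ of [8] would serve equally well.) For a finite set $J$, let $B_J=\bigcup_{j\in J}B_j$ and let $\tau_J$ be its hitting time. Let $L^J$ be $L$ with Dirichlet conditions on $B_J$, with min–max values $\lambda^J_1\le\lambda^J_2\le\cdots$. We put $\lambda_n=\lambda_n^\varnothing$, so that $\lambda_1=0$.

ASSUMPTION 1.1. $d\ge2$, $F\in\mathcal C^1(\mathbb R^d)$, $F\to\infty$ at infinity, and $\int e^{-F}dz<\infty$. For some $C_1$, the bottom of the Dirichlet spectrum of $L$ on $\{F>C_1\}$ is $\succeq1$.

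These conditions on $F$ are weaker than Assumption 1.2 of [8]. We leave aside $d=1$, where equilibrium potentials are explicit integrals and the balls disconnect the space.

The communication height $\hat F(y,z)$ is the infimum of $\max F$ over paths from $y$ to $z$. It is locally Lipschitz and satisfies

$$(1.3)\qquad \hat F(y,z)\le\max(\hat F(y,v),\hat F(v,z)).$$

For finite $J\neq\varnothing$, define the *filled landscape* and the *depth* by

$$(1.4)\qquad m=\hat F(\cdot,J)=\min_{j\in J}\hat F(\cdot,j),\qquad D=m-F\ge0.$$

The components of $\{D>0\}$ are the *lakes* of $J$. By (1.3), the lake containing $z$ is the component of $\{F<m(z)\}$ containing $z$, and $m$ is constant on it. A minimizer of $F$ in a lake is called a *bottom*. The Agmon distance of the filled landscape is

$$(1.5)\qquad \mathsf d(y,z)=\inf_\gamma\int_\gamma w\,ds,\qquad w=|\nabla F|\,\mathbb 1_{\{D=0\}},$$

where $\gamma$ runs over Lipschitz curves from $y$ to $z$. For $j\in J$ put

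$$(1.6)\qquad U_j=\tfrac12\big(\mathsf d(\cdot,j)+F(j)-m\big),\qquad \underline U_j=\hat F(\cdot,j)-m.$$

Let $\mathsf d_F$ be defined by (1.5) with $w=|\nabla F|$. A set is *null* for a distance if it has countable covers whose diameters have arbitrarily small sum.

ASSUMPTION 1.2. The critical set of $F$ is null for $\mathsf d_F$.

This is automatic if $F\in\mathcal C^\infty$ (Lemma 3.1) or if the critical set is countable. Both assumptions are in force unless we say otherwise.

THEOREM 1.3. *For $j\in J$, let $h_j(z)=\mathbb P_z[X_{\tau_J}\in B_j]$. Then $h_j(z)\doteq e^{-U_j(z)/\varepsilon}$, locally uniformly in $z\notin J$. Moreover, $U_j\ge\underline U_j$.*

We turn to transition times. Let $I\ne\varnothing$ be finite. We call $(x,I)$ *admissible* if

$$(1.7)\qquad H\equiv\hat F(x,I)-F(x)>0,\qquad \hat F(z,I)-F(z)\le H\ \text{ whenever }F(z)<F(x).$$

This covers both situations of [8]: that $I$ contains all local minima lower than $x$, and that $x$ is deepest relative to $I$. Take $J=I\cup\{x\}$ in (1.4)–(1.6), let $V=\min_{j\in I}U_j$, and define

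$$(1.8)\qquad\begin{aligned}
\kappa_1&=H\wedge\inf_{\{D>0\}}\big(F-F(x)+U_x+V+(D-H)_+\big),\\
\kappa_2&=H\wedge\inf_{\{D>0\}}\big(F-F(x)+U_x+(H-D)_+\big).
\end{aligned}$$

Only bottoms of lakes matter in these infima. The first exponent measures the delay on the final passage to $I$, and is related to the transition path time [18]. The second measures long excursions away from $x$. Put

$$T=\mathbb E_x[\tau_I],\qquad \Theta=\sup_{t\ge0}\big|\mathbb P_x[\tau_I>tT]-e^{-t}\big|.$$

THEOREM 1.4. *Let $(x,I)$ be admissible and $\kappa=\kappa_1\wedge\kappa_2$. Then $\Theta\le e^{-(\kappa+o(1))/\varepsilon}$. Unless $\kappa_1=\kappa_2<H$,*

$$\Theta\doteq e^{-\kappa/\varepsilon}.$$

*There is a smooth $F$ with $\kappa_1=\kappa_2<H$ for which the last relation fails.*

The next result gives the order and the sign of the error in the sharp uncertainty principle of [8].

THEOREM 1.5. *Suppose in addition that $\sup D<H$, and let $\lambda=\lambda_1^I$. Then $\sup_{t\ge0}|e^{\lambda t}\mathbb P_x[\tau_I>t]-1|$ lies between two positive constant multiples of $\Theta$, and $\lambda T-1=\mathcal O(\Theta)$. Moreover,*

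$$\lambda T-1\doteq e^{-\kappa_1/\varepsilon}\quad\text{if }\kappa_1<\kappa_2,\qquad 1-\lambda T\doteq e^{-\kappa_2/\varepsilon}\quad\text{if }\kappa_2<\kappa_1.$$

To describe the spectrum, we order the wells by depth. Given a finite set $I_0$, let $x_k$ maximize $\hat F(\cdot,I_{k-1})-F$, let $H_k$ be the maximum, and put $I_k=I_{k-1}\cup\{x_k\}$. If $I_0=\varnothing$, we let $x_1$ be a global minimum of $F$ and put $H_1=\infty$. The construction stops if $H_k=0$. We call $(x_k)$ a *depth sequence* over $I_0$. The $H_k$ decrease to zero, and $\lambda_k^{I_0}\asymp e^{-H_k/\varepsilon}$ when $0<H_k<\infty$ (Lemma 2.2).

Our main result applies to every group of equal positive depths, and has no exceptional case.

THEOREM 1.6. *Let $I_0=\varnothing$ and suppose that $H_{k-1}>H\equiv H_k=\dots=H_{k+p-1}>H_{k+p}$. Put $I=I_{k-1}$ and $\mathcal W=\{x_k,\dots,x_{k+p-1}\}$. Form $\mathsf d$ with $J=I\cup\mathcal W$, and set*

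$$\kappa_0=\min_{x\in\mathcal W,\ j\in I}\mathsf d(x,j)-2H.$$

*Let $\alpha$ be the largest angle between the spectral subspace of $L$ for $\lambda_k,\dots,\lambda_{k+p-1}$ and that of $L^I$ for $\lambda_1^I,\dots,\lambda_p^I$. Then*

$$(1.9)\qquad \max_{1\le i\le p}\Big|\frac{\lambda_{k-1+i}}{\lambda_i^I}-1\Big|\ \asymp\ \sin^2\alpha\ \doteq\ e^{-\kappa_0/\varepsilon}.$$

*For small $\varepsilon$, the maximum is attained at a ratio larger than $1$.*

One has $\kappa_0>0$ unless $F(x)=F(j)=\hat F(x,j)-H$ for some $x\in\mathcal W$ and $j\in I$, as in a symmetric double well. In contrast to the bound of [8, Theorem 4.6], $\kappa_0$ does not involve the gap to the next smaller depth.

COROLLARY 1.7. *If $p=1$, $x=x_k$ and $I=I_{k-1}$, then*

$$\begin{aligned}
\lambda_kT-1&\doteq e^{-(\kappa_0\wedge\kappa_1)/\varepsilon}&&\text{if }\kappa_0\wedge\kappa_1<\kappa_2,\\
1-\lambda_kT&\doteq e^{-\kappa_2/\varepsilon}&&\text{if }\kappa_2<\kappa_0\wedge\kappa_1.
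\end{aligned}$$

Finally, we describe single eigenfunctions. Let $I_0$ be arbitrary. Put $x=x_k$, $H=H_k<\infty$, $J=I_k$ and $\Gamma=\{x_1,\dots,x_{k-1}\}$. Assume, as is true for generic $F$, that

$$(1.10)\qquad H_{k+1}<H,\qquad \hat F(j,J\setminus j)-F(j)>H\quad(j\in\Gamma).$$

A *chain* of length $n\ge0$ is a sequence $j_0,\dots,j_n$ with $j_n=x$, all other terms in $\Gamma$, and consecutive terms distinct. Define

$$(1.11)\qquad \Phi(z)=\min_{\text{chains}}\Big(U_{j_0}(z)+\sum_{r=1}^n\big(U_{j_r}(j_{r-1})-H\big)\Big).$$

By (1.10), each term of the sum is positive.

THEOREM 1.8. *Under (1.10), $\lambda_k^{I_0}$ is simple, and its eigenfunction can be normalized by $\phi(x)=1$.*

(i) *For $z\notin I_0$, $|\phi(z)|\le e^{-(\Phi(z)+o(1))/\varepsilon}$. If the lengths $n$ of all chains attaining $\Phi(z)$ have the same parity, then $(-1)^n\phi(z)\doteq e^{-\Phi(z)/\varepsilon}$.*

(ii) *If $I_0\neq\varnothing$, the same assertions hold for $\langle\phi,1\rangle/\|\phi\|^2$, with the exponent $\min_{i\in I_0}(F(i)+\Phi(i))-F(x)-H$ and the chains attaining this minimum.*

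Thus $\phi$ changes sign at each deeper well on the optimal route. The product of the quantities in (i) and (ii) is the coefficient of $\exp(-\lambda_k^{I_0}t)$ in the spectral expansion of $\mathbb P_z[\tau_{I_0}>t]$. The exponential rates of these coefficients were asked for in the second remark after Theorem 5.2 of [8]. Theorem 1.8 gives them, except when chains of opposite parity tie.

REMARK. Assumption 1.2 is used only through Theorem 1.3, and we do not know whether that theorem holds without it. Define $\underline\kappa_i$ by replacing each $U_j$ by $\underline U_j$, where $\mathsf d(x,j)$ is read as $U_x(j)+U_j(x)$. Under Assumption 1.1 alone, our proofs give $\Theta\preceq e^{-(\underline\kappa_1\wedge\underline\kappa_2)/\varepsilon}$, and show that the quantities in (1.9) are $\preceq e^{-\underline\kappa_0/\varepsilon}$. By (5.1), $\underline\kappa_1\wedge\underline\kappa_2\ge H-\sup D$, which is the exponent in [8, Corollary 4.3 and Theorem 5.2].

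REMARK. The exceptional case in Theorem 1.4 is not generic. Changing $F$ inside a lake, below its level, changes neither $m$ nor $\mathsf d$. As functions of the bottom value, the contributions of that lake to $\kappa_1$ and $\kappa_2$ have slopes $1$ and $2$ if its depth is less than $H$, and slopes $0$ and $1$ if it is greater. With finitely many lakes, the exceptional bottom values therefore lie in finitely many hyperplanes.

EXAMPLE. Let $F(z)=f(z_1)+z_2^2+\dots+z_d^2$, where $f$ is smooth and quadratic at infinity. Suppose that $F$ has exactly three local minima, with $F(j)<F(x)<F(y)$ and $\hat F(x,y)<\hat F(x,j)$. Let $I=\{j\}$. The bound of [8] has exponent $H-D(y)$. Projection onto the first axis computes $\mathsf d$ between the minima, and gives the following exact exponents of $\Theta$.

- If $y$ lies between $x$ and $j$, the exponent is $\kappa_1=H-D(y)$.
- If $x$ lies between $y$ and $j$, then $\kappa_1=H$, and the exponent is the strictly larger number $\kappa_2=H\wedge(H-D(y)+F(y)-F(x))$.

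The two arrangements can have the same minimum values and the same communication heights.

The paper is organized as follows. Section 2 collects a priori estimates. Section 3 proves Theorem 1.3. Section 4 proves Theorems 1.6 and 1.8, and Section 5 proves the remaining statements.

**2. Pointwise estimates in bounded sets.** This section uses only Assumption 1.1. Throughout, $K$ is an arbitrary compact set, and constants may depend on $K$, $F$ and $J$. The letter $\eta$ denotes $e^{-c/\varepsilon}$, where $c>0$ may change from line to line.

On balls of radius $\mathcal O(\varepsilon)$ in $K$, the weight $e^{-F/\varepsilon}$ varies by a bounded factor, and rescaling turns $\varepsilon L$ into $-\Delta$ plus a bounded drift. Hence the Harnack, Poincaré and Caccioppoli inequalities, and the elliptic and parabolic local maximum principles, hold at this scale with uniform constants [13, 22]. In particular, for some $\varrho<1$,

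$$(2.1)\qquad \operatorname{osc}_{B_z}f\le\varrho\operatorname{osc}_{\partial(3B_z)}f+C\varepsilon\sup_{3B_z}|Lf|.$$

Integrability of $e^{-F}$ gives

$$(2.2)\qquad \mu(\{F>R\})\le C_Re^{-R/\varepsilon}.$$

Let $\omega_j$ equal $1$ on $B_j$, vanish outside $3B_j$, and be $L$-harmonic in between. By Green's formula there is a positive measure $\nu_j$ on $\partial(3B_j)$, of mass $\asymp e^{-F(j)/\varepsilon}$, such that

$$(2.3)\qquad \mathcal E(f,\omega_j)=-\int f\,d\nu_j\qquad\text{if }f=0\text{ on }B_j.$$

2.1. *A priori bounds on eigenvalues.* Let $f_z$ be the Lebesgue mean of $f$ over $B_z$, and let $\Sigma=\{z:\operatorname{dist}(z,J)\ge3\varepsilon\}$.

LEMMA 2.1. *Let $y,z\in K$.*

(i) $|f_y-f_z|^2\preceq e^{\hat F(y,z)/\varepsilon}\mathcal E(f)$.

(ii) *If $z\in\Sigma$, there is a function $0\le\chi_z\le1$, equal to $1$ on $B_z$ and to $0$ on $B_J$, with $\mathcal E(\chi_z)\preceq e^{-m(z)/\varepsilon}$. It is supported in $2B_z$ or in the lake of $z$.*

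PROOF. (i) A path from $y$ to $z$ on which $F\le\hat F(y,z)+\varepsilon$ stays in a fixed compact set. Follow it on an $\varepsilon$-net and erase loops. This gives $\mathcal O(\varepsilon^{-d})$ steps of length $\mathcal O(\varepsilon)$. Apply the Poincaré inequality to each step.

(ii) Fix a large constant $A$. If $D(z)\le3A\varepsilon$, take a cutoff function in $2B_z$. Otherwise take $1\wedge\big((m(z)-F)/\varepsilon-A\big)_+$ in the lake of $z$, and $0$ outside. Since $J$ misses the lake, this function vanishes on $B_J$. Its gradient is supported where $F\ge m(z)-(A+1)\varepsilon$. □

If $z$ is a bottom of a lake, then $\|\chi_z\|^2\asymp e^{-F(z)/\varepsilon}$, so $\chi_z$ has an exponentially small Rayleigh quotient. By Assumption 1.1, every lake therefore meets $\{F\le C_1\}$. It follows that $D$ has compact support, and depth sequences exist.

LEMMA 2.2. *Let $(x_i)$ be a depth sequence over $I_0$, and let $J=I_n\ne\varnothing$.*

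(i) *For $j\in J\setminus I_0$, $\hat F(j,J\setminus j)\ge F(j)+H_n$. If $J\ne\{j\}$, then $j$ is a bottom of a lake of $J\setminus j$.*

(ii) *If $f=0$ on $B_{I_0}$, then*
$$\|f\|^2\preceq e^{H_{n+1}/\varepsilon}\mathcal E(f)+\sum_{j\in J\setminus I_0}e^{-F(j)/\varepsilon}f_j^2.$$

(iii) *$H_k\to0$. If $H_k=0$, then $\lambda_k^{I_0}\succeq1$. If $0<H_k<\infty$, then $\lambda_k^{I_0}\asymp e^{-H_k/\varepsilon}$, and it is an eigenvalue for small $\varepsilon$.*

PROOF. (i) Let $j=x_i$. It is a global minimum or a bottom of a lake of $I_{i-1}$, and the second claim follows. If $y\in I_{i-1}$, or if $F(y)<F(j)$, then $\hat F(j,y)\ge F(j)+H_i$. Any other $y\in J\setminus j$ is some $x_l$ with $l>i$ and $F(y)\ge F(j)$. Then $\hat F(j,y)\ge F(y)+H_l\ge F(j)+H_n$.

(ii) For $z\in K$, let $j$ be the earliest point of $J$ with $\hat F(z,j)=m(z)$, counting $I_0$ first. Then $j\in I_0$ or $F(j)\le F(z)$, since otherwise $z$ would have been preferred to $j$ by (1.3). Lemma 2.1(i) and the Poincaré inequality now bound $\int_{B_z}f^2d\mu$ as required. Summing over a cover, we bound $\int_Kf^2d\mu$.

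Let $\zeta$ be a fixed cutoff function supported in $\{F>C_1\}$ and equal to $1$ outside a large $K$. Assumption 1.1 gives $\|\zeta f\|^2\preceq\mathcal E(f)+\int_Kf^2d\mu$.

(iii) The points $x_i$ lie in a compact set, so (i) forces $H_k\to0$. The lower bounds follow from (ii) and the min–max principle. For the upper bound, use the functions $\chi_j$, $j\in I_k\setminus I_0$, formed with respect to $I_k\setminus j$. Their supports are disjoint, and by (i) their Rayleigh quotients are $\preceq e^{-H_k/\varepsilon}$. Some later min–max value is strictly larger, so $\lambda_k^{I_0}$ lies below the essential spectrum. □

2.2. *The Green function.* Let $G=(L^J)^{-1}$, with symmetric kernel $g$ relative to $\mu$. We regularize $h_j$ near $J$ as follows. Let $\bar h_j=h_j$ on $\Sigma$. Inside $3B_i$, $i\in J$, let $\bar h_j$ be the value of $h_j$ at a fixed point of $\partial(3B_i)$. The maximum principle and Harnack chains give

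$$(2.4)\qquad h_j\le C\bar h_j,\qquad \bar h_j(j)\ge c,\qquad \Big|\log\frac{\bar h_j(y)}{\bar h_j(z)}\Big|\le C\Big(1+\frac{|y-z|}\varepsilon\Big)\quad(y,z\in K).$$

LEMMA 2.3. *For $z\in K\cap\Sigma$,*

$$(2.5)\qquad g(y,z)\asymp e^{m(z)/\varepsilon}\,\mathbb P_y[\tau_z<\tau_J]\ \ (y\notin B_z),\qquad g(y,z)\succeq e^{m(z)/\varepsilon}\ \ (y\in B_z),$$

$$(2.6)\qquad \mathbb P_y[\tau_z<\tau_J]\preceq e^{(m(y)-m(z))/\varepsilon}\qquad(y\in K\cap\Sigma).$$

*Furthermore,*

$$(2.7)\qquad \bar h_j\preceq e^{-\underline U_j/\varepsilon}\qquad\text{on }K.$$

*For $f=1$ and for $f=\bar h_j$, uniformly in Borel sets $E\subset K$,*

$$(2.8)\qquad G(\mathbb 1_Ef)\preceq e^{\sup_ED/\varepsilon}f\qquad\text{on }\mathbb R^d.$$

PROOF. The equilibrium measure of $B_z$ relative to $B_J$ is carried by $\partial B_z$. Its mass is the capacity, which is $\asymp e^{-m(z)/\varepsilon}$ by Lemma 2.1. It integrates $g(\cdot,z)$ to $1$. By Harnack's inequality, $g(\cdot,z)\asymp e^{m(z)/\varepsilon}$ on $\partial B_z$. The strong Markov property and the minimum principle give (2.5), and symmetry of $g$ then gives (2.6).

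For (2.7) we may assume that $z\in\Sigma$ and $m(z)=\hat F(z,i)<\hat F(z,j)$ for some $i\in J$. Then $\hat F(j,i)=\hat F(z,j)$ by (1.3). Apply (2.6), with $\{i\}$ in place of $J$, to the bound $h_j(z)\le\mathbb P_z[\tau_j<\tau_i]$.

For (2.8), let $z\in K$ and $v=G\mathbb 1_{B_z}$. Since $\mathcal E(v)=\int_{B_z}v\,d\mu$, Lemma 2.1(i) gives $v_z\preceq e^{D(z)/\varepsilon}$. Extended by zero to $B_J$, $v$ satisfies $Lv\le1$. The Poincaré inequality and the local maximum principle give $\sup_{B_z}v\preceq e^{D(z)/\varepsilon}$. Hence

$$G(\mathbb 1_{B_z}f)(y)\preceq e^{D(z)/\varepsilon}f(z)\,\mathbb P_y[\tau_z<\tau_J]\le Ce^{D(z)/\varepsilon}f(y).$$

For $f=\bar h_j$, the last step follows from (2.4) by stopping $h_j(X)$ on $B_z$ if $z\in\Sigma$, and on $4B_i$ if $z\in3B_i$. Now cover $E$ by $\mathcal O(\varepsilon^{-d})$ balls centered in $E$. □

**3. Decay of equilibrium potentials.** The limit of $-\varepsilon\log h_j$ solves an eikonal equation. In general its solutions are not unique, because of the closed set

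$$Z=J\cup\{\nabla F=0\}\cup\overline{\{D>0\}}.$$

We first show that this set is small.

LEMMA 3.1. *Assumption 1.2 holds for $F\in\mathcal C^\infty$. Under Assumption 1.2, $Z$ is null for $\mathsf d$.*

PROOF. We follow the usual proof of Sard's theorem. We show by induction on $n$ that the critical points lying on a smooth $n$-dimensional submanifold form a null set. This is clear for $n=0$.

In a chart, consider first the points where the restriction of $\nabla F$ vanishes together with all its derivatives. A compact set of such points is covered by $\mathcal O(r^{-n})$ coordinate balls of $\mathsf d_F$-diameter $\mathcal O(r^{n+1})$, so it is null. At any other critical point, some derivative $\varphi$, of order at least zero, of a component of this restriction satisfies $\varphi=0$ and $d\varphi\ne0$. These points lie on countably many submanifolds of dimension $n-1$. This completes the induction.

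For the second claim, note that there are countably many lakes and that their closures have $\mathsf d$-diameter zero. A noncritical point has a neighborhood in which the sublevel sets of $F$ are connected. As these sets are nested, at most one lake meets that neighborhood. So every noncritical point of $\overline{\{D>0\}}$ lies in the closure of a lake. □

PROOF OF THEOREM 1.3. We show that $-\varepsilon\log\bar h_j\to U_j$ locally uniformly on $\mathbb R^d$. The inequality $U_j\ge\underline U_j$ then follows from (2.7).

By (2.4), the family is precompact. Let $W$ be a subsequential limit. It is locally Lipschitz, $W\ge0$ and $W(j)=0$. Put $f=2W+m-F(j)$. We must show that $f=\mathsf d(\cdot,j)$.

*Step 1: the equation.* On $\Sigma$, the function $W_\varepsilon=-\varepsilon\log h_j$ solves
$$-\varepsilon\Delta W_\varepsilon+|\nabla W_\varepsilon|^2+\nabla F\cdot\nabla W_\varepsilon=0.$$
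It lies in $W^{2,q}_{\rm loc}$ for all $q<\infty$, so it is a viscosity solution. By stability of viscosity solutions, $2W+F$ solves $|\nabla(2W+F)|=|\nabla F|$ off $J$ in the viscosity sense, and hence almost everywhere.

*Step 2: the upper bound.* Let $y,z$ lie in one lake, so that $\hat F(y,z)<m(z)$. The function $\mathbb P_\cdot[\tau_z<\tau_J]$ has energy $\preceq e^{-m(z)/\varepsilon}$. By Lemma 2.1(i), its mean over $B_y$ tends to $1$. With Harnack's inequality this gives $h_j(y)\ge ch_j(z)$. Thus $W$ and $f$ are constant on lakes.

Since $\nabla m=\nabla F$ almost everywhere on $\{D=0\}$, we get $|\nabla f|\le w$ almost everywhere. The function $w$ is upper semicontinuous. Mollifying $f$ and integrating along curves therefore yields $|f|\le\mathsf d(\cdot,j)$.

*Step 3: a minimum principle.* Let $O$ be bounded and open, with $j\notin\overline O$ and $J\cap\partial O=\varnothing$. Cover $\partial O$ by $\mathcal O(\varepsilon^{-d})$ balls $B_v$, $v\in\partial O$. For $y\in O\setminus J$,

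$$h_j(y)\le C\sum_v\mathbb P_y[\tau_v<\tau_J]\,h_j(v)\preceq\max_{v\in\partial O}e^{(m(y)-m(v))/(2\varepsilon)}h_j(v).$$

Here we bounded each probability by its square root and used (2.6). In the limit, $\min_{\overline O}f=\min_{\partial O}f$.

*Step 4: the lower bound.* Fix $y$ and $\delta>0$. The set $K=\{f\le f(y)\}$ is compact, since $f\ge F-F(j)$. By Lemma 3.1, we can cover $(Z\cap K)\cup J$ by finitely many bounded open sets $O_i$ whose $\mathsf d$-diameters have sum less than $\delta$. Uniting those that overlap, we make them disjoint. Say $j\in O_1$.

The compact set $K'=K\setminus\bigcup_iO_i$ misses $Z$. Choose $r>0$ such that, for each $v\in K'$, the closed ball of radius $r$ about $v$ misses $Z$, and $c_v\le|\nabla F|\le(1+\delta)c_v$ on it, with $\inf_vc_v>0$. By Step 1, for $a>0$ the function $f+c_v(|\cdot-v|^2+a^2)^{1/2}$ has no local minimum inside this ball. Letting $a\to0$, we find a point $v'$ on its boundary with

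$$f(v)-f(v')\ge rc_v\ge\mathsf d(v,v')/(1+\delta).$$

Starting at $y$, move according to two rules. From $v\in K'$, go to $v'$. From a point of $O_i$ with $i\ne1$, go to a minimizer of $f$ over $\overline{O_i}$ that lies on $\partial O_i$. Such a point exists by Step 3, and it belongs to $K'$.

No move increases $f$, and each move of the first kind lowers $f$ by at least a fixed amount. So no $O_i$ is visited twice, and we reach $O_1$ after finitely many moves. There $f\ge-\delta$, by Step 2. Adding the lengths of the moves gives $\mathsf d(y,j)\le(1+\delta)(f(y)+\delta)+\delta$. Let $\delta\to0$. □

**4. Small eigenvalues.**

4.1. *Eigenfunctions and equilibrium potentials.* We need an expansion whose error remains relatively small where the $h_i$ are themselves exponentially small.

LEMMA 4.1. *Let $J=I_n$ with $\infty>H_n>H_{n+1}$. Let $\phi$ be an eigenfunction of $L^{I_0}$ with eigenvalue $\lambda\preceq e^{-H_n/\varepsilon}$. Put $M_i=\sup_{B_i}|\phi|$ and $o_i=\operatorname{osc}_{B_i}\phi$. Then, with indices running over $J\setminus I_0$,*

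$$(4.1)\qquad \Big|\phi-\sum_i\phi(i)h_i\Big|\le C\sum_i(o_i+\eta M_i)\bar h_i\qquad\text{on }K,$$

$$(4.2)\qquad o_j\le\eta M_j+C\sum_{i\ne j}M_i\bar h_i(j).$$

PROOF. Let $\phi^0=\mathbb E_\cdot[\phi(X_{\tau_J})]$. Then $\phi=\phi^0+\lambda G\phi$, and $\|\lambda G\|\le\eta$ by Lemma 2.2(ii). Therefore
$$|\phi-\phi^0|\le\sum_iM_i(v_i-h_i),\qquad v_i=\sum_{l\ge0}(\lambda G)^lh_i.$$

Let $K'=\{F\le R\}$ and $v_i'=\sum_{l\ge0}(\lambda G\mathbb 1_{K'})^lh_i$. By (2.8), $v_i'-h_i\le\eta\bar h_i$. The difference $r=v_i-v_i'\ge0$ solves
$$(1-\lambda G)r=\lambda G(\mathbb 1_{\{F>R\}}v_i').$$
Hence $\|r\|\le C_Re^{-R/(2\varepsilon)}$, and $Lr\le\lambda r$ in $\{F<R\}$. By the local maximum principle, $r\le e^{(C-R/2)/\varepsilon}$ on $K$ for small $\varepsilon$, with $C$ independent of $R$. By (2.4), $\bar h_i\ge e^{-C/\varepsilon}$ on $K$. Taking $R$ large, we obtain $|\phi-\phi^0|\le\eta\sum_iM_i\bar h_i$ on $K$, and (4.1) follows.

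On $\partial(3B_j)$, the function $\phi^0$ is within $(1-h_j)M_j+\sum_{i\ne j}M_ih_i$ of the range of $\phi$ on $B_j$. There $1-h_j\le\eta$, by (2.7) and Lemma 2.2(i). Now (2.1) gives (4.2). □

4.2. *Comparison with the Dirichlet problem.*

PROOF OF THEOREM 1.6. Put $\Lambda=e^{-H/\varepsilon}$ and

$$(4.3)\qquad Q=\Lambda^{-2}\max_{x\in\mathcal W,\ j\in I}e^{(F(x)-F(j))/\varepsilon}\,\bar h_x(j)^2.$$

Theorem 1.3 gives $Q\doteq e^{-\kappa_0/\varepsilon}$. By (2.7) and Lemma 2.2(i), $Q\preceq e^{-\underline\kappa_0/\varepsilon}\le1$. We show that both quantities in (1.9) are $\asymp Q$.

Let $E$ be the span of the first $p$ eigenfunctions of $L^I$. Let $\Pi_-$, $\Pi$ and $\Pi_+$ be the spectral projections of $L$ for the first $k-1$ eigenvalues, the next $p$ eigenvalues, and the rest of the spectrum.

*Step 1: the functions in $E$.* Apply Lemma 4.1 to the depth sequence $x_k,x_{k+1},\dots$ over $I$. For a normalized eigenfunction in $E$, the local maximum principle gives $M_y\preceq e^{F(y)/(2\varepsilon)}$. For distinct $y,i\in\mathcal W$, Lemma 2.2(i) gives $\hat F(y,i)\ge H+(F(y)+F(i))/2$. So (4.2) and (2.7) yield $o_y\le\eta e^{F(y)/(2\varepsilon)}$. By linearity and Lemma 2.2(ii), every $\psi\in E$ satisfies

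$$(4.4)\qquad\begin{aligned}
\psi&=\sum_{y\in\mathcal W}\psi(y)h_y+\mathcal O\Big(\eta\|\psi\|\sum_{y\in\mathcal W}e^{F(y)/(2\varepsilon)}\bar h_y\Big)\quad\text{on }K,\\
\|\psi\|^2&\asymp\sum_{y\in\mathcal W}e^{-F(y)/\varepsilon}\psi(y)^2.
\end{aligned}$$

In particular, for $j\in I$,

$$(4.5)\qquad \sup_{3B_j}|\psi|\preceq e^{F(j)/(2\varepsilon)}\Lambda Q^{1/2}\|\psi\|.$$

Define the boundary flux of $\psi$ by $\sigma_\psi(f)=\langle L^I\psi,f\rangle-\mathcal E(\psi,f)$. It vanishes if $f=0$ on $B_I$, so we may cut $f$ off outside $\bigcup_{j\in I}2B_j$. Applying (4.5) to $\psi$ and $L^I\psi$, and using Caccioppoli's inequality, we get

$$(4.6)\qquad |\sigma_\psi(f)|\preceq\Lambda Q^{1/2}\|\psi\|\,\big(\|f\|^2+\mathcal E(f)\big)^{1/2}.$$

*Step 2: upper bounds.* Let $\psi\in E$ be a normalized eigenfunction with eigenvalue $\lambda\asymp\Lambda$. For $f=\Pi_\pm\psi$ we have $\sigma_\psi(f)=\lambda\|f\|^2-\mathcal E(f)$. By Lemma 2.2(iii), $\mathcal E(f)\le\eta\Lambda\|f\|^2$ on the range of $\Pi_-$, and $\|f\|^2+\mathcal E(f)\le\eta\Lambda^{-1}\mathcal E(f)$ on the range of $\Pi_+$. Thus (4.6) gives

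$$(4.7)\qquad \|\Pi_-\psi\|^2\preceq Q,\qquad \|\Pi_+\psi\|^2\le\eta Q,\qquad \mathcal E(\Pi_\pm\psi)\le\eta\Lambda Q.$$

By linearity, (4.7) holds for all unit vectors in $E$.

*Step 3: the lower bound.* Let $a$ be the maximum of $\|\Pi_-\psi\|^2$ over unit vectors in $E$. Let $(x,j)$ attain the maximum in (4.3). By (4.4), there is $\psi\in E$ with $\psi(x)=e^{F(x)/(2\varepsilon)}$ that vanishes on $\mathcal W\setminus x$. It satisfies $\|\psi\|\asymp1$ and
$$\psi\ge ce^{F(j)/(2\varepsilon)}\Lambda Q^{1/2}\qquad\text{on }\partial(3B_j).$$

Let $\chi=e^{F(j)/(2\varepsilon)}\chi_j$, where $\chi_j$ is formed with respect to $I\setminus j$, and $\chi_j=1$ if $k=2$. By Lemma 2.2(i), $\|\chi\|\preceq1$ and $\mathcal E(\chi)\le\eta\Lambda$. Since $\chi_j=\omega_j$ on $B_I$, (2.3) gives

$$\sigma_\psi(\chi)=e^{F(j)/(2\varepsilon)}\Big(\int\psi\,d\nu_j+\langle L^I\psi,\omega_j\rangle\Big)\succeq\Lambda Q^{1/2}.$$

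Here the second term is negligible by (4.5), because $\|L^I\psi\|\preceq\Lambda$.

The function $\chi-\Pi_-\chi$ has norm and energy at most $\eta$. So (4.6) yields $\sigma_\psi(\Pi_-\chi)\succeq\Lambda Q^{1/2}$. On the other hand,

$$|\sigma_\psi(\Pi_-\chi)|=|\langle\Pi_-L^I\psi,\chi\rangle-\mathcal E(\Pi_-\psi,\Pi_-\chi)|\preceq\Lambda a^{1/2}.$$

Hence $a\succeq Q$. Together with (4.7), this gives $\sin^2\alpha\asymp Q$.

*Step 4: the eigenvalues.* By (4.7), $\mathcal E(\Pi\psi)=(1+\mathcal O(\eta Q))\mathcal E(\psi)$ on $E$. Thus $\Pi$ maps $E$ bijectively onto the range of $\Pi$. The numbers $\lambda_{k-1+i}$ are therefore the eigenvalues of the form $\mathcal E(\Pi\psi)$ relative to the form $\|\Pi\psi\|^2$ on $E$. The eigenvalues of the latter form are at most $1$, and the smallest is $\cos^2\alpha$.

Put $r_i=\lambda_{k-1+i}/\lambda_i^I$. The min–max principle and a comparison of determinants give

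$$1-\eta Q\le r_i\le\frac{1+\eta Q}{\cos^2\alpha},\qquad \prod_{i=1}^pr_i\ge\frac{1-\eta Q}{\cos^2\alpha}.$$

The last inequality shows that $\max_ir_i-1\succeq Q$. If $\sin^2\alpha\le1/2$, the upper bound on $r_i$ shows that $\max_ir_i-1\preceq Q$. Otherwise $Q\asymp1$, and the same conclusion follows from $r_i\asymp1$. Since $r_i\ge1-\eta Q$, the maximum in (1.9) is attained at a ratio larger than $1$. □

4.3. *Decay and sign of eigenfunctions.*

PROOF OF THEOREM 1.8. Condition (1.10) separates $H$ from all other depths, so $\lambda=\lambda_k^{I_0}$ is simple. We use the notation of Lemma 4.1, with $c_i=\phi(i)$ and $M=\max_iM_i$. By Lemma 2.2(ii),

$$(4.8)\qquad \|\phi\|^2\preceq\sum_ie^{-F(i)/\varepsilon}M_i^2.$$

Fix $j\in\Gamma$. We evaluate both sides of the identity $\mathcal E(\phi,h_j)=\lambda\langle\phi,h_j\rangle$.

The distribution $Lh_j$ consists of negative measures on the spheres $\partial B_i$, $i\in J\setminus j$, with total variations $C_{ji}$, and of a positive measure on $\partial B_j$ with mass $\sum_iC_{ji}=\mathcal E(h_j)$. By (2.3) and Theorem 1.3,

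$$C_{ji}=\int h_j\,d\nu_i\doteq e^{-(F(i)+U_j(i))/\varepsilon}=e^{-(F(j)+U_i(j))/\varepsilon}.$$

By (1.10), $\mathcal E(h_j)\le\eta\lambda e^{-F(j)/\varepsilon}$. Lemma 2.2(ii) and (2.4) then give
$$\|h_j\|^2\asymp e^{-F(j)/\varepsilon},\qquad \int_K\bar h_jh_j\,d\mu\preceq e^{-F(j)/\varepsilon}.$$
Define

$$t_{ji}=\frac{C_{ji}}{\lambda\|h_j\|^2}\doteq e^{-(U_i(j)-H)/\varepsilon}.$$

Then $t_{ji}\le\eta$ and $\bar h_i(j)\le\eta t_{ji}$. In particular, (4.2) becomes

$$(4.9)\qquad o_j\le\eta\Big(M_j+\sum_{i\ne j}t_{ji}M_i\Big).$$

The triangle inequality for $\mathsf d$ reads $F+U_i+U_j\ge F(j)+U_i(j)-D$. Since $\sup D<H$, it gives $\int_K\bar h_ih_j\,d\mu\le\eta C_{ji}/\lambda$. Insert (4.1) into $\langle\phi,h_j\rangle$, and bound the integral outside $K$ by (2.2) and (4.8). For any $R$, a sufficiently large $K$ yields

$$(4.10)\qquad c_j+\sum_{i\ne j}t_{ji}c_i=\mathcal O\Big(\eta M_j+\sum_{i\ne j}t_{ji}(o_i+\eta M_i)+e^{-R/\varepsilon}M\Big),$$

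where $i$ runs over $\Gamma\cup\{x\}$.

Since $M_j\le|c_j|+o_j$ and $o_i\le2M_i$, we first obtain
$$M_j\le C\sum_{i\ne j}t_{ji}M_i+Ce^{-R/\varepsilon}M\qquad(j\in\Gamma).$$
Hence $M=M_x$. By (4.2), $o_x\le\eta M$, so we can normalize $c_x=1$.

For $j\in\Gamma\cup\{x\}$, the minimum $\Phi(j)$ is attained only by chains with $j_0=j$. Take $R>\max_\Gamma\Phi$ and iterate the last inequality. This gives $M_j\le e^{-(\Phi(j)+o(1))/\varepsilon}$, and then $o_j\le\eta e^{-\Phi(j)/\varepsilon}$ by (4.9). So the right-hand side of (4.10) is $\mathcal O(\eta e^{-\Phi(j)/\varepsilon})$. The Neumann series for this linear system gives

$$c_j=\sum_{\text{chains},\ j_0=j}(-1)^n\prod_{r=1}^nt_{j_{r-1}j_r}+\mathcal O(\eta e^{-\Phi(j)/\varepsilon}).$$

By (4.1), on $K$,

$$(4.11)\qquad \phi=\sum_{\text{chains}}(-1)^nh_{j_0}\prod_{r=1}^nt_{j_{r-1}j_r}+\mathcal O(\eta e^{-\Phi/\varepsilon}).$$

The terms of largest exponential order belong to the minimizing chains. If these have a common parity, the terms have a common sign. This proves (i).

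For (ii), let $j_0=j,\dots,j_n$ be a minimizing chain. By $U_i\ge\underline U_i$ and Lemma 2.2(i),
$$F(j)+2\Phi(j)-F(x)=\sum_{r=1}^n\big(\mathsf d(j_{r-1},j_r)-2H\big)\ge0.$$
So (4.8) gives $\|\phi\|^2\asymp e^{-F(x)/\varepsilon}$. Testing the eigenvalue equation with $1-\sum_{i\in I_0}\omega_i$ and using (2.3), we find

$$\lambda\langle\phi,1\rangle=\sum_{i\in I_0}\Big(\int\phi\,d\nu_i+\lambda\langle\phi,\omega_i\rangle\Big).$$

Insert (4.11). The terms carrying the factor $\lambda$ on the right are negligible, and (ii) follows. □

**5. Distribution of metastable transition times.** Let $(x,I)$ be admissible and $J=I\cup\{x\}$. Write $h=h_x$ and $\underline V=\min_{j\in I}\underline U_j$, and normalize $F(x)=0$. Then

$$(5.1)\qquad F+\underline U_x\ge0,\qquad F+\underline U_x+\underline V\ge H-D.$$

The first inequality is clear where $F\ge0$. If $F(z)<0$, then $\hat F(z,I)\le H+F(z)<H$. So $\hat F(z,x)\ge H$ by (1.3), and $\underline U_x(z)\ge-F(z)$. For the second, the smaller of $\hat F(z,x)$ and $\hat F(z,I)$ is $m(z)$, and the larger is at least $H$.

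By (5.1), (2.7) and (2.2), $\int h\,d\mu\preceq1$. Let $\pi$ be the expected occupation measure of $X$ before $\tau_I$ under $\mathbb P_x$, divided by $T$. Lemma 2.3, applied with $I$ in place of $J$, gives

$$(5.2)\qquad T\asymp e^{H/\varepsilon},\qquad d\pi/d\mu\asymp h\quad\text{on }\mathbb R^d\setminus B_x.$$

5.1. *Reduction to one Laplace transform.* Put $s=1/T$, $u(z)=\mathbb E_z[e^{-s\tau_I}]$ and $u_0=u(x)$. Define

$$q_1(z)=\mathbb E_z[e^{-s\tau_J};X_{\tau_J}\in B_I],\qquad q_2(z)=\mathbb E_z[1-e^{-s\tau_J}],\qquad \delta_i=\int q_i\,d\pi.$$

Both $q_i$ vanish on $B_x$, and $1-h\le q_1+q_2\le1$. The strong Markov property gives

$$(5.3)\qquad u-u_0=(1-u_0)q_1-u_0q_2+r,$$

where $r$ takes values in the range of $u-u_0$ on $B_x$.

LEMMA 5.1. *Let $b=\operatorname{osc}_{B_x}u$. Then $b\preceq s$, and*

$$(5.4)\qquad 1-2u_0=\frac{\delta_1-\delta_2}{2-\delta_1-\delta_2}+\mathcal O(b),$$

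$$(5.5)\qquad c\,(s+|1-2u_0|)\le\Theta\preceq s+\int|u-u_0|\,d\pi\preceq s+\delta_1+\delta_2.$$

PROOF. Let $z\in\partial(3B_x)$. By (2.7), $q_1(z)\le1-h(z)\preceq s$. Since $h\ge c$ on $B_z$, (2.5) gives $g(\cdot,z)\preceq h$ off $B_z$. With (2.8), this yields $q_2(z)\le sG1(z)\preceq s$. By (5.3) and (2.1), $b\le\varrho b+\varepsilon^{-N}s$. Hence $b\preceq s$.

The Markov property, applied to the identity $1-e^{-s\tau_I}=s\int_0^{\tau_I}e^{-s(\tau_I-t)}dt$, gives

$$(5.6)\qquad 1-2u_0=\int(u-u_0)\,d\pi.$$

Inserting (5.3), we obtain (5.4). The last inequality in (5.5) also follows from (5.3).

Let $S(t)=\mathbb P_x[\tau_I>t]$. Since $1-u_0=s\int_0^\infty e^{-st}S(t)\,dt$, we have $|u_0-1/2|\le\Theta$. The drift is bounded near $x$. So for a small fixed $t_0>0$, the Gaussian tail of $W$ gives $1-S(t_0)\le e^{-2H/\varepsilon}$. Thus $\Theta\ge st_0/2$. This proves the lower bound in (5.5).

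For the upper bound, put $v(t,z)=\mathbb E_z[|u(X_t)-u_0|;\tau_I>t]$. By reversibility, and because $\mathbb P_z[X_t\in B_x,\tau_I>t]\le h(z)$,

$$\int_{B_x}v(t,\cdot)\,d\mu\le\int|u-u_0|\,h\,d\mu.$$

The function $(v-b)_+$, extended by zero to $t<0$, is a subsolution for $\partial_t+L$ in $\mathbb R\times B_x$. The parabolic local maximum principle and (5.2) give

$$(5.7)\qquad \sup_{t\ge0}v(t,x)\preceq s+\int|u-u_0|\,d\pi.$$

Now set
$$\xi(t)=\mathbb E_x[u(X_t)-u_0;\tau_I>t],\qquad Y(t)=s\int_t^\infty e^{-s(t'-t)}S(t')\,dt'.$$
By the Markov property, $\xi=(1-u_0)S-Y$. Since $Y'=s(Y-S)$,

$$Y'=-\beta Y-\frac{s\xi}{1-u_0},\qquad Y(0)=1-u_0,\qquad \beta=\frac{su_0}{1-u_0}.$$

We may assume that $1/3\le u_0\le2/3$, since otherwise (5.6) makes the desired bound trivial. Solving the equation gives $|S(t)-e^{-\beta t}|\le C\sup|\xi|$. Also $|\beta T-1|\le3|1-2u_0|$. Now (5.6) and (5.7) complete the proof. □

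5.2. *The two exponents.*

LEMMA 5.2. *For $K=\{F\le H+1\}$,*

$$(5.8)\qquad \delta_1\preceq s+\max_{j\in I}\sup_K\ \bar h_x\bar h_j\,e^{-(F+(D-H)_+)/\varepsilon},$$

$$(5.9)\qquad \delta_2\preceq s+\sup_K\ \bar h_x\,e^{-(F+(H-D)_+)/\varepsilon}.$$

*Moreover, $\delta_1\le e^{-(\kappa_1+o(1))/\varepsilon}$ and $s+\delta_2\doteq e^{-\kappa_2/\varepsilon}$. If $\kappa_1<\kappa_2$, then $\delta_1\doteq e^{-\kappa_1/\varepsilon}$.*

PROOF. By (5.2), $\delta_i\asymp\int hq_i\,d\mu$. By (2.2), $\mu(K^c)\le s$.

The Markov property gives $q_1+sGq_1=1-h$. For $z\in K$ with $D(z)\le H$, we use $q_1\le1-h$ on $B_z$. For $D(z)>H$, we use $sGq_1(z)\le1-h(z)$ and (2.5) to get
$$\int_{B_z}q_1\,d\mu\preceq e^{(H-m(z))/\varepsilon}(1-h(z)).$$
Summing over a cover of $K$ proves (5.8).

Let $G_s=(L^J+s)^{-1}$, with kernel $g_s$. Then $q_2=sG_s1$. Since $sG_s1\le1$,

$$(5.10)\qquad \int hq_2\,d\mu\le2\mu(K^c)+s\iint_{K\times K}h(z)g_s(z,y)\,\mu(dy)\mu(dz).$$

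For $f=1$ or $f=h$, we have $sG_sf\le f$ and $G_s\le G$. Write $\bar f=1$ or $\bar f=\bar h_x$, respectively. Then (2.8) gives, uniformly in $a\ge0$,

$$sG_s(\mathbb 1_{K\cap\{D\le a\}}f)\preceq e^{-(H-a)_+/\varepsilon}\bar f.$$

On the part of the double integral where $D(y)\le D(z)$, integrate first in $y$, using $f=1$ and $a=D(z)$. On the rest, integrate first in $z$, using $f=h$ and $a=D(y)$. This proves (5.9).

Now apply Theorem 1.3. By (5.1), points with $D=0$ contribute exponents at least $H$ to (5.8) and (5.9). This gives the stated upper bounds.

Let $z$ be a bottom of a lake. By the Cauchy–Schwarz inequality for the form $\mathcal E+s\|\cdot\|^2$,

$$\delta_2\succeq h(z)\,s\,\langle\mathbb 1_{B_z},G_s\mathbb 1_{B_z}\rangle\ge\frac{h(z)\,s\,\mu(B_z)^2}{\mathcal E(\chi_z)+s\|\chi_z\|^2}\succeq h(z)\,e^{-(F(z)+(H-D(z))_+)/\varepsilon}.$$

As $U_x$ and $m$ are constant on lakes, this proves $s+\delta_2\doteq e^{-\kappa_2/\varepsilon}$.

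Finally, $\delta_1+\delta_2\succeq\int h(1-h)\,d\mu$. So Theorem 1.3 gives $s+\delta_1+\delta_2\ge e^{-(\kappa_1+o(1))/\varepsilon}$. If $\kappa_1<\kappa_2$, the term $s+\delta_2$ is negligible in this inequality. □

PROOF OF THEOREM 1.4. The upper bound follows from (5.5) and Lemma 5.2. If $\kappa=H$, the lower bound is $\Theta\ge cs$. If $\kappa_1\ne\kappa_2$, then $\kappa<H$ and $|\delta_1-\delta_2|\doteq e^{-\kappa/\varepsilon}$. The lower bound then follows from (5.4) and (5.5).

For the counterexample, let $F(z)=f(z_1)+z_2^2+\dots+z_d^2$. Take $f$ smooth, even and quadratic at infinity, with critical points $0,\pm1,\pm2,\pm3$ and
$$f(\pm3)<f(\pm1)=0<f(0)=a<f(\pm2)=H.$$
Let $x=(1,0,\dots,0)$ and $I=\{3x,-3x\}$. There is one lake. Its bottom is $-x$, its depth is $a$, and on it $U_x=0$ and $V=H-a$. Thus $\kappa_1=\kappa_2=H-a$.

However, $u$ is even in $z_1$. So (5.3) also holds with the functions $q_i'$ defined from $J'=J\cup\{-x\}$, and $J'$ has no lakes. Let $h'\ge h$ be the probability of hitting $B_x\cup B_{-x}$ before $B_I$. By (2.7) and (1.3),
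$$\int hq_1'\,d\mu\le\int h'(1-h')\,d\mu\preceq s.$$
By (5.10) and (2.8) for $J'$, $\int hq_2'\,d\mu\preceq s$. Therefore (5.5) gives $\Theta\asymp e^{-H/\varepsilon}$. □

5.3. *The principal eigenvalue.*

PROOF OF THEOREM 1.5. By (1.3), $\hat F(\cdot,I)\le\max(m,H)$. Together with (1.7), this shows that $x$ starts a depth sequence over $I$, with $H_1=H$ and $H_2=\sup D$. So $\lambda\asymp s$ and $\lambda\le\eta\lambda_2^I$. By (5.1), (2.7), (5.8) and (5.9), we also have $\delta_1,\delta_2,\Theta\le\eta$.

Write $S(t)=Ae^{-\lambda t}+\zeta(t)$, where the first term is the contribution of the ground state. The spectral theorem and the local maximum principle give $|\zeta(t)|\le e^{C/\varepsilon}e^{-\lambda_2^I(t-1)}$ for $t\ge1$. Hence there is a time $t_1=\eta T$ such that
$$|\zeta(t)|\le s^2e^{-2\lambda t}\qquad(t\ge t_1).$$

Recall that $\Theta\ge cs$. Comparing $S(t)$ with $e^{-t/T}$ at $t=T$ and $t=2T$, we get $\lambda T=1+\mathcal O(\Theta)$ and $A=1+\mathcal O(\Theta)$. It follows that $\zeta=\mathcal O(\Theta)$ on $[0,t_1]$. Therefore
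$$\Theta'\equiv\sup_{t\ge0}|e^{\lambda t}S(t)-1|=\mathcal O(\Theta).$$
Conversely, integration gives $|\lambda T-1|\le\Theta'$, and hence $\Theta=\mathcal O(\Theta')$.

The same bounds give $s\int_0^\infty|\zeta|\,dt\le\eta\Theta$. From $T=\int_0^\infty S\,dt$ and $1-u_0=s\int_0^\infty e^{-st}S\,dt$ we obtain

$$A=\lambda T+\mathcal O(\eta\Theta),\qquad 1-2u_0=\frac{\lambda T-1}{\lambda T+1}+\mathcal O(\eta\Theta).$$

Comparison with (5.4) yields the second-order formula

$$(5.11)\qquad \lambda T-1=(1+\mathcal O(\eta))\,\delta_1-(1+\mathcal O(\eta))\,\delta_2+\mathcal O(\varepsilon^{-N}s).$$

The remaining assertions follow from Lemma 5.2. □

PROOF OF COROLLARY 1.7. The pair $(x_k,I_{k-1})$ is admissible, and $\sup D=H_{k+1}<H$. Write
$$\lambda_kT-1=(\lambda_k/\lambda_1^I-1)\,\lambda_1^IT+(\lambda_1^IT-1).$$
By Theorem 1.6, the first term is positive and $\doteq e^{-\kappa_0/\varepsilon}$. Apply (5.11) and Lemma 5.2 to the second. □
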